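\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[The isomorphic Busemann-Petty problem]{The isomorphic Busemann-Petty problem\\ in hyperbolic and spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much larger a convex body with smaller central sections can be in a space of constant curvature. On the sphere the ratio of the volumes is bounded by an absolute constant. In $\HH^n$, $n\ge3$, it is unbounded, and for $n\ge4$ there are origin-symmetric convex bodies of arbitrarily large volume all of whose hyperplane sections are arbitrarily small. For bodies in a ball of radius $R$ in $\HH^n$, $n\ge 4$, the largest ratio has the exact order $e^R$. Sections of lower dimensions are treated as well.
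\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$, in the hyperbolic space $\HH^n$, or in an open hemisphere of $\mathbb S^n$ centered at the origin. A totally geodesic $k$-dimensional subspace will be called a $k$-plane. Suppose that
\begin{equation}\label{cond}
\vol_k(K\cap F)\le \vol_k(L\cap F)\quad\mbox{for every central $k$-plane }F.
\end{equation}
The Busemann-Petty problem ($k=n-1$) is to decide whether $\vol_n(K)\le\vol_n(L)$. Its isomorphic version allows a constant factor in the conclusion.

In $\R^n$ both questions are settled. For hyperplanes the inequality holds exactly when $n\le4$ (see \cite{GKS}), and by the work of Klartag and Lehec \cite{KL} it always holds with an absolute constant. For general $k$ it fails if $4\le k<n$ (\cite{BZ}, \cite{RZ}), and Lin, Liu and Xiong \cite{LLX} have recently proved it for $k=2,3$.

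Yaskin \cite{Y1} showed that for hyperplanes the answer is affirmative in $\mathbb S^n$ exactly when $n\le4$, and in $\HH^n$ exactly when $n\le2$. In \cite{Y2} he obtained a negative answer in $\HH^n$ for all $2\le k<n$. His hyperbolic counterexamples are small perturbations, and they give no information on how large the ratio of the volumes can be. We determine this here. On the sphere the picture is the Euclidean one.

\begin{Thm}\label{T:S}
Let $K,L\subset\mathbb S^n$, $n\ge3$, satisfy {\rm(\ref{cond})}, where $1\le k<n$.

i) If $k=n-1$, then $\vol_n(K)\le C\,\vol_n(L)$ with an absolute constant $C$.

ii) If $k\le3$, then $\vol_n(K)\le\vol_n(L)$. For every $k\ge4$ this can fail.
\end{Thm}

This is a short consequence of the Euclidean theorems. Our main results concern the hyperbolic space, where no constant suffices.

\begin{Thm}\label{T:H}
Let $n\ge3$ and $\epsilon,M>0$. There is an origin-symmetric convex body $K\subset\HH^n$ with $\vol_n(K)>M$ such that for all $k$-planes $F$, central or not,
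$$\vol_2(K\cap F)<2\pi\quad(k=2),\qquad \vol_k(K\cap F)<\epsilon\quad(3\le k\le n-1).$$
The number $2\pi$ is optimal: for $A<2\pi$, the origin-symmetric convex bodies whose central $2$-dimensional sections have area at most $A$ have uniformly bounded volume.
\end{Thm}

Thus for $n\ge4$ \emph{every} body $L$ belongs to a counterexample to the Busemann-Petty problem, and $\vol_n(K)$ can be as large as we please. For $n=3$ the same is true of the ball whose central sections have area $2\pi$. In particular Bourgain's slicing inequality has no analog in $\HH^n$, even in a fixed dimension $n\ge 3$.

It remains to find the rate of this failure. Let $\mathcal B_{n,k}(R)$ be the supremum of $\vol_n(K)/\vol_n(L)$ over all pairs that satisfy (\ref{cond}) and lie in the ball $B(R)\subset\HH^n$ of radius $R$ about the origin.

\begin{Thm}\label{T:R}
Let $2\le k\le n-1$ and $R\ge1$. If $2k\ge n+2$, in particular for hyperplanes in every dimension $n\ge4$, then
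$$c_n\,e^{(n-k)R}\le \mathcal B_{n,k}(R)\le(\sqrt n\cosh R)^{n-k},$$
where $c_n>0$ depends only on $n$. For the other values of $k$ the same holds with the left-hand side multiplied by $R^{-5(n-1)/(k-1)}$.
\end{Thm}

So the exponent $n-k$ is sharp in all cases. We do not know whether a power of $R$ is needed when $2k<n+2$; for hyperplanes this concerns only $n=3$.

For arbitrary measures the Busemann-Petty problem was solved by Zvavitch \cite{Zv}. Koldobsky and Zvavitch \cite{KZ1}, \cite{KZ2} proved that the isomorphic constant is of order $\sqrt n$ when the bodies and their sections are measured with the same density. In our setting the two densities differ, but we use two ideas from \cite{KZ1}: Ball's bodies in Theorem \ref{T:S}, and John's ellipsoid for the upper bound in Theorem \ref{T:R}. The lower bound uses convex hulls of random Cantor sets at infinity. Volumes of hulls of Cantor sets were studied by Rivin \cite{Ri}, and the martingale argument in Lemma \ref{L:mart} follows Shmerkin and Suomala \cite{SS}.

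\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, and also for Lebesgue or spherical measure of the appropriate dimension (counting measure in dimension $0$). Central $k$-planes are identified with subspaces $F\in G(n,k)$. If $\rho_K(\theta)$ is the geodesic distance from the origin to $\partial K$ in the direction $\theta\in S^{n-1}$, then in $\HH^n$
\begin{equation}\label{polar}
\vol_k(K\cap F)=\int_{S^{n-1}\cap F}\int_0^{\rho_K(\theta)}\sinh^{k-1}t\,dt\,d\theta,\qquad 1\le k\le n.
\end{equation}
On the sphere $\sinh$ is replaced by $\sin$.

Send the point at distance $\rho$ in the direction $\theta$ to $\theta\tan\rho$ on the sphere, and to $\theta\tanh\rho$ in $\HH^n$. In these {\bf projective models} convexity is the Euclidean one. In the hyperbolic case $1-|x|^2=\cosh^{-2}\rho$, and the volume on a central $k$-plane has the density
$$g_k(x)=(1-|x|^2)^{-(k+1)/2}.$$

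We also need the {\bf hyperboloid model}
$$\HH^n=\{(a,b,y)\in\R\times\R\times\R^{n-1}:\ ab-|y|^2=1,\ a>0\},$$
with the origin at $(1,1,0)$. Here $k$-planes are cut out by $(k+1)$-dimensional linear subspaces, and convex cones cut out convex sets. The geodesic $\{y=0\}$ is called the {\bf axis}. The maps
$$T_s(a,b,y)=(e^sa,e^{-s}b,y),\qquad J(a,b,y)=(b,a,-y)$$
are the translations along the axis and the reflection in the origin. Define $t$ by
$$a=e^t\sqrt{1+|y|^2},\qquad b=e^{-t}\sqrt{1+|y|^2}.$$
Then $t$ is the position of the nearest point of the axis, and $|y|$ is the hyperbolic sine of the distance to it. The volume element is $dt\,dy$, both on $\HH^n$ and on every plane $\{y\in U\}$, where $U\subset\R^{n-1}$ is a subspace. Finally, $x=y/a$, $h=1/a$ are the half-space coordinates, with the metric $(|dx|^2+dh^2)/h^2$.

Every sequence of $k$-planes has a subsequence that either converges to a $k$-plane or leaves every compact set. In the second case we say that the limit is the empty set.

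\begin{Lem}\label{L:usc}
Let $k\ge2$, $\lambda>0$, and let $A_i$, $A$ be closed subsets of $\{|y|\le\lambda e^{-|t|}\}$. Assume that every limit point of every sequence $X_i\in A_i$ lies in $A$. If $k$-planes $F_i$ tend to $F$, possibly empty, then
$$\limsup_{i\to\infty}\vol_k(A_i\cap F_i)\le\vol_k(A\cap F).$$
\end{Lem}
\pf A set $\{t_0\le t\le t_0+1,\ |y|\le w\}$ with $w\le1$ is covered by $2/w$ balls of radius $2w$, so its $k$-dimensional sections have volume at most $C_kw^{k-1}$. Hence the region $|t|\ge T$ contributes $O(e^{-T})$, uniformly in $i$, and we may assume that all the sets lie in one compact set. The case $F=\emptyset$ is now clear. Otherwise choose isometries $\psi_i\to\mathrm{id}$ with $\psi_iF_i=F$. For large $i$ the set $\psi_i(A_i\cap F_i)$ lies in any prescribed neighborhood of $A\cap F$ in $F$. \qed

\medskip
We will use three Euclidean results.

\begin{Thm}\label{T:KL}{\rm(\cite{KL}, together with \cite[Section 5]{MP})}
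There is an absolute constant $C_0$ such that $|K|\le C_0|L|$ whenever origin-symmetric convex bodies $K,L\subset\R^n$ satisfy {\rm(\ref{cond})} with $k=n-1$.
\end{Thm}

\begin{Thm}\label{T:Ball}{\rm(\cite{Ba}; see \cite[Section 2.5]{BGVV})}
Let $f$ be an even log-concave function on $\R^n$ with $f(0)=1$ and $0<\int f<\infty$. For $p\ge1$ the function $\left(p\int_0^\infty r^{p-1}f(r\theta)\,dr\right)^{1/p}$ is the radial function of a convex body $K_p(f)$. If $p\le q$, then
$$K_p(f)\subset K_q(f)\subset\frac{\Gamma(q+1)^{1/q}}{\Gamma(p+1)^{1/p}}K_p(f).$$
\end{Thm}

\begin{Thm}\label{T:LLX}{\rm(\cite[Theorem 3.3]{LLX})}
For every norm on $\R^n$, $n\ge4$, there is a positive measure $\mu$ on $G(n,3)$ such that for all $f\in C(S^{n-1})$
$$\int_{S^{n-1}}\|\theta\|^{3-n}f(\theta)\,d\theta=\int_{G(n,3)}\int_{S^{n-1}\cap F}f(\theta)\,d\theta\,d\mu(F).$$
\end{Thm}

The last theorem, from a recent preprint, is needed only for Theorem \ref{T:S}\,(ii).

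\section{Proofs of main results}

\noindent{\bf Proof of Theorem \ref{T:S}.} Let $\|\cdot\|_K$ be the Minkowski functional of $K$ in the projective model. The cone over $K$ in $\R^{n+1}$ is $\{(x,t):t\ge\|x\|_K\}$.

i) The function
$$f_K(x)=\sqrt{2/\pi}\int_{\|x\|_K}^\infty e^{-(|x|^2+t^2)/2}\,dt$$
is even, equals $1$ at the origin, and is log-concave by Pr\'ekopa's theorem. Polar coordinates in $F\times\R$ give, for $F\in G(n,p)$,
$$|K_p(f_K)\cap F|=\int_Ff_K=\gamma_p\,\vol_p(K\cap F),$$
where $\gamma_p$ depends only on $p$. So Theorem \ref{T:KL} applies to $K_{n-1}(f_K)$ and $K_{n-1}(f_L)$. Since $n!/((n-1)!)^{n/(n-1)}\le e$, Theorem \ref{T:Ball} yields
$$\gamma_n\vol_n(K)\le e|K_{n-1}(f_K)|\le eC_0|K_{n-1}(f_L)|\le eC_0\gamma_n\vol_n(L).$$

ii) The case $k=1$ is trivial. The case $k=2$ reduces to $k=3$ by applying the theorem of \cite{Y1} in each central $3$-plane. For $k=3$, $n\ge4$, we use the comparison argument of \cite{Zv}, \cite{Y1}. The sine increases on $[0,\pi/2]$, so whichever of $\rho_K(\theta)$, $\rho_L(\theta)$ is larger,
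$$\int_{\rho_K}^{\rho_L}\sin^{n-1}t\,dt\ge\sin^{n-3}\rho_K\int_{\rho_K}^{\rho_L}\sin^2t\,dt.$$
Note that $1/\sin\rho_K$ is the restriction to $S^{n-1}$ of the norm $(\|x\|_K^2+|x|^2)^{1/2}$. Integrating and applying Theorem \ref{T:LLX} to this norm, we get
$$\vol_n(L)-\vol_n(K)\ge\int_{G(n,3)}\big(\vol_3(L\cap F)-\vol_3(K\cap F)\big)d\mu(F)\ge0.$$
For $k\ge4$ take a Euclidean counterexample (\cite{BZ}, \cite{RZ}) and dilate $L$ slightly, so that all inequalities are strict. The densities in the projective model tend to $1$ at the origin, so small dilates of these bodies are a spherical counterexample. \qed

\medskip
We turn to Theorem \ref{T:H}. The idea is to cut part of a solid of revolution into thin wedges and slide them far apart along the axis. No volume is lost, while a plane that meets three wedges must almost contain the axis.

\begin{Prop}\label{P:wedge}
There is a body with the properties stated in the first part of Theorem \ref{T:H}.
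\end{Prop}
\pf {\it Step 1. Wedges.} Let $0<r<1$ and $\lambda=(1-r^2)^{-1/2}$. For a closed cap $\omega\subset S^{n-2}$ of radius at most $\pi/4$, let $C(\omega)$ be the convex cone it spans, and put
$$Q(\omega)=\{(a,b,y)\in\HH^n:\ y\in C(\omega),\ |y|\le r\min(a,b)\}.$$
The last inequality reads $|y|/\sqrt{1+|y|^2}\le re^{-|t|}$, and it implies $|y|\le\lambda e^{-|t|}$. If $\dim U=k-1$, $2\le k\le n$, integration of $dt\,dy$ gives
\begin{equation}\label{axial}
\vol_k(Q(\omega)\cap\{y\in U\})=|\omega\cap U|\,I_k,\qquad I_k=\frac2{k-1}\int_0^r\frac{z^{k-2}\,dz}{(1-z^2)^{(k-1)/2}}.
\end{equation}
We have $I_2=2\arcsin r<\pi$. As $r\to1$, $I_3$ is of order $\log\lambda$, and $I_k$ is of order $\lambda^{k-3}$ for $k\ge4$.

We can choose $r$ and a cap $\Omega$ of radius at most $\pi/4$ so that
\begin{equation}\label{Omega}
|\Omega|\,I_n>2M,\qquad |\Omega\cap U|\,I_k<\epsilon/4\quad(\dim U=k-1,\ 3\le k\le n-1).
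\end{equation}
For $n=3$ fix $\Omega$ and let $r\to1$. For $n\ge4$ let $\Omega$ have radius $\lambda^{-\gamma}$, where $\frac{n-4}{n-3}<\gamma<\frac{n-3}{n-2}$. Then the first quantity is of order $\lambda^{n-3-\gamma(n-2)}\to\infty$, and the second is $O(\lambda^{k-3-\gamma(k-2)}\log\lambda)\to0$.

Fix $r$ and $\Omega$, and put $\eta=(\pi-I_2)/2$ and $\Lambda=(4\lambda/\eta)^2>1$.

{\it Step 2. Sections of one wedge.} Let $\omega$ have center $v_0$ and radius $\phi$. We need two facts.

(a) There is $\phi_0>0$ such that for $\phi\le\phi_0$ all $2$-dimensional sections of $Q(\omega)$ have area at most $I_2+\eta$, and all $k$-dimensional sections, $3\le k\le n-1$, have volume at most $\epsilon/8$.

Indeed, by rotation we may fix $v_0$. As $\phi\to0$ the wedges decrease to the planar triangle $Q(\{v_0\})$ of area $I_2$, and Lemma \ref{L:usc} applies.

(b) If $v$ is a unit vector with $\sin\angle(v,v_0)\ge\Lambda\phi$, then for every $w\in\R^{n-1}$ the section of $Q(\omega)$ by $\{y-aw\in\R v\}$ has area at most $\eta$.

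In the half-space coordinates this plane is $\{x\in w+\R v\}$. On $Q(\omega)$ we have $|x|\le r$ and $|x|\le r(h^2+|x|^2)$, whence $h\ge|x|^{1/2}/\lambda$. Also $x$ is within distance $\phi$ of the line $\R v_0$. So on the section $x$ ranges in a segment $S$ of length at most $2/\Lambda$, and the area is at most
$$\lambda\int_S|x|^{-1/2}\le\lambda\int_{-1/\Lambda}^{1/\Lambda}|s|^{-1/2}ds=\frac{4\lambda}{\sqrt\Lambda}=\eta.$$

{\it Step 3. Choice of the wedges.} There are closed caps $\omega_1,\dots,\omega_N\subset\Omega$, with centers $v_j$ and radii $\phi_j\le\phi_0$, such that
\begin{equation}\label{sep}
\sum_j|\omega_j|\ge|\Omega|/2,\qquad \mathrm{dist}(v_j,\omega_i)\ge2\Lambda\phi_j\quad\mbox{for }i<j.
\end{equation}
In particular they are disjoint. To see this, suppose that the caps chosen so far cover less than half of $\Omega$. For small $\phi\le\phi_0$, the points of $\Omega$ at distance at least $2\Lambda\phi$ from these caps and from $\partial\Omega$ form a set of measure at least $|\Omega|/2$. Take a maximal $3\Lambda\phi$-separated subset of it, and append the caps of radius $\phi$ about its points to the list. The separation condition is preserved, and the covered measure grows by at least $c(n,\Lambda)|\Omega|$. So the process terminates.

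{\it Step 4. The convex set.} Put $\omega_{-j}=-\omega_j$. From now on indices run over $\pm1,\dots,\pm N$. For $\tau>0$ let $G_\tau$ consist of the points $(a,b,y)\in\HH^n$ that admit a decomposition
$$y=\sum_jy_j,\quad y_j\in C(\omega_j),\qquad\sum_je^{j\tau}|y_j|\le ra,\qquad\sum_je^{-j\tau}|y_j|\le rb.$$
These conditions define a closed convex cone invariant under $J$. Hence $G_\tau$ is closed, convex and origin-symmetric. It contains the wedges $T_{j\tau}Q(\omega_j)$, which meet only along the axis. By (\ref{axial}), (\ref{Omega}) and (\ref{sep}), $\vol_n(G_\tau)>M$.

The two inequalities in the definition give
$$\sum_j\cosh(t-j\tau)|y_j|\le r\sqrt{1+|y|^2}.$$
Thus $|y|\le r\sqrt{1+|y|^2}$, so $\sqrt{1+|y|^2}\le\lambda$, and
\begin{equation}\label{decay}
\sum_j\cosh(t-j\tau)|y_j|\le\lambda.
\end{equation}
Let $A_\tau^j$ be the image under $T_{-j\tau}$ of the part of $G_\tau$ where $|t-j\tau|=\min_i|t-i\tau|$. By (\ref{decay}), $|y|\le2\lambda e^{-|t|}$ on $A_\tau^j$. If $\tau\to\infty$ and $t-j\tau$ stays bounded, then (\ref{decay}) forces $y_i\to0$ for $i\ne j$. So all limit points of the sets $A_\tau^j$ lie in $Q(\omega_j)$.

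{\it Step 5. Sections of $G_\tau$.} Let $\tau\to\infty$ along a sequence, and let $F_\tau$ be arbitrary $k$-planes. Passing to a subsequence, assume that $T_{-j\tau}F_\tau\to F^j$ for each $j$. By Lemma \ref{L:usc},
\begin{equation}\label{sum}
\limsup\vol_k(G_\tau\cap F_\tau)\le\sum_j\vol_k(Q(\omega_j)\cap F^j).
\end{equation}
We claim that the sum is at most $3\epsilon/4$ for $3\le k\le n-1$, and at most $2I_2+2\eta<2\pi$ for $k=2$. If at most one $F^j$ is non-empty, this follows from (a). Otherwise let $p<q$ be the smallest and the largest index with $F^j\ne\emptyset$.

The plane $F_\tau$ contains points $(a_j,b_j,z_j)$, $j=p,q$, where $a_j$ is of order $e^{j\tau}$, $b_j$ is of order $e^{-j\tau}$, and $z_j$ is bounded. The determinant $a_qb_p-a_pb_q$ is of order $e^{(q-p)\tau}$. Hence the linear span of $F_\tau$ projects onto the $(a,b)$-plane, and
$$F_\tau=\{y-aw_\tau-bw'_\tau\in U_\tau\},\qquad \dim U_\tau=k-1,\quad w_\tau,w'_\tau\in U_\tau^\perp.$$
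The vectors $a_jw_\tau+b_jw'_\tau$, $j=p,q$, are projections of $z_j$, so they are bounded. Cramer's rule gives $w_\tau=O(e^{-q\tau})$ and $w'_\tau=O(e^{p\tau})$. Now
$$T_{-j\tau}F_\tau=\{y-ae^{j\tau}w_\tau-be^{-j\tau}w'_\tau\in U_\tau\}.$$
Passing to a further subsequence, we find $U,w,w'$ such that
$$F^p=\{y-bw'\in U\},\qquad F^j=\{y\in U\}\ \ (p<j<q),\qquad F^q=\{y-aw\in U\}.$$

Let $k\ge3$. The terms $j=p,q$ in (\ref{sum}) are at most $\epsilon/8$ each. By (\ref{axial}) the middle terms add up to at most $2|\Omega\cap U|I_k<\epsilon/2$, as needed.

Let $k=2$. The line $U$ meets at most one of the caps $\omega_1,\dots,\omega_N$, say $\omega_i$. So the only middle terms that can be non-zero have $j=\pm i$, and they equal $I_2$. Suppose that $j=i$ is such a term, and let $v\in\omega_i$ span $U$. Then $q>i$, and $2\Lambda\phi_q\le\angle(v,v_q)\le\pi/2$ by (\ref{sep}). By (b), the term $j=q$ is at most $\eta$. If $j=i$ is not a middle term, the term $j=q$ is at most $I_2+\eta$ by (a). In both cases the term $j=q$ and the possible middle term $j=i$ together give at most $I_2+\eta$. Applying $J$, we get the same bound for $j=p$ and $j=-i$. This proves the claim.

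Since the planes $F_\tau$ were arbitrary, all sections of $G_\tau$ satisfy the required strict inequalities when $\tau$ is large. Let $K$ be the intersection of $G_\tau$ with a sufficiently large ball about the origin. \qed

\medskip
The next proposition completes the proof of Theorem \ref{T:H}.

\begin{Prop}
If all central $2$-dimensional sections of an origin-symmetric convex body $K\subset\HH^n$ have area at most $A<2\pi$, then $\vol_n(K)\le C(n,A)$.
\end{Prop}
\pf Let $X$ be a point of $K$ at the maximal distance $R$ from the origin, and choose the axis through $X$. Suppose that $Y\in K$ has coordinate $t$ and lies at distance $s>\log4$ from the axis. From $\cosh t\cosh s\le\cosh R$ we get $R-|t|\ge s-\log4$. So the quadrilateral with vertices $X,Y,JX,JY$ splits into four right triangles, all of whose legs are at least $s-\log4$. A right triangle with legs $l_1,l_2$ has area $2\arctan(\tanh\frac{l_1}2\tanh\frac{l_2}2)$. Therefore
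$$8\arctan\tanh^2\frac{s-\log4}2\le A.$$
The left-hand side tends to $2\pi$ as $s\to\infty$, so $|y|\le C(A)$ on $K$. Each half-plane bounded by the axis meets $K$ in area at most $A/2$. Integrating $dt\,dy$ in polar coordinates in $y$, we obtain $\vol_n(K)\le C(A)^{n-2}|S^{n-2}|A/2$. \qed

\medskip
In the rest of the paper we prove Theorem \ref{T:R}. We work in the projective model of $\HH^n$ and put $m=n-k$.

\begin{Prop}
If $K\subset B(R)$ and $L$ satisfy {\rm(\ref{cond})}, then
$$\vol_n(K)\le(\sqrt n\cosh R)^m\vol_n(L).$$
\end{Prop}
\pf By John's theorem there is an ellipsoid with $\mathcal E\subset K\subset\sqrt n\,\mathcal E$. There is a positive measure $\mu$ on $G(n,k)$ such that
$$\int_{\R^n}f(x)\|x\|_{\mathcal E}^{-m}dx=\int_{G(n,k)}\int_Ff\,d\mu(F)$$
for all Borel $f\ge0$. For a ball this is integration in polar coordinates, and the general case follows by a linear change of variables. Integrate (\ref{cond}) against $\mu$ and cancel the contribution of $K\cap L$. This gives
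$$n^{-m/2}\int_{K\setminus L}g_k\le\int_{K\setminus L}\|x\|_{\mathcal E}^{-m}g_k\le\int_{L\setminus K}\|x\|_{\mathcal E}^{-m}g_k\le\int_{L\setminus K}g_k.$$
Since $g_k\le g_n$ everywhere and $g_n\le g_k\cosh^mR$ on $K$, we get $\vol_n(K\setminus L)\le(\sqrt n\cosh R)^m\vol_n(L\setminus K)$. Add $\vol_n(K\cap L)$ to both sides. \qed

\medskip
Now we construct the examples for the lower bound. Below, $c$ and $C$ denote positive constants depending only on $n$. We may assume that $R$ is large, since $\mathcal B_{n,k}(R)\ge1$.

Let $d=n-1$. A {\bf flat} is an affine subspace of $\R^d$ of dimension $k-1=d-m$. Write $u=(u',u'')\in\R^q\times\R^{d-q}$. We use three sets of parameters, with $\gamma=\frac1{16(m+1)}$:
$$\begin{array}{lllll}
\mbox{I.}&\mbox{any }k:&q=d,&\alpha=1,&s=m;\\[2pt]
\mbox{II.}&n\ge2m+3:&q=m+1,&\alpha=1+\frac1{m+1},&s=m+(\alpha-1)(m+\frac12);\\[2pt]
\mbox{III.}&n=2m+2:&q=m+1,&\alpha=1+\frac1{m+1},&s=m+(\alpha-1)(m-\gamma).
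\end{array}$$
Cases II and III together cover the range $2k\ge n+2$. In case I the variable $u''$ is absent. We always have $s<q$, and in cases II and III
\begin{equation}\label{param}
0<s-m<(\alpha-1)(d-q).
\end{equation}

Let $Z$ be a cubic grid of $N^q$ points with spacing $1/(N\sqrt q)$ in the unit ball of $\R^q\times\{0\}$. Define $\beta$ by $\beta^s=N^q$. Since $s<q$, we can fix $N$ so large that the spacing is at least $9/\beta$. Put
$$A(u',u'')=(\beta^{-1}u',\beta^{-\alpha}u''),\qquad D=\lfloor R/\log\beta\rfloor.$$
To each word $v\in Z^j$, $0\le j<D$, we will attach a shift $\xi_v$ in the unit ball of $\R^d$. The shifts determine the points
$$x_\emptyset=0,\qquad x_{vz}=x_v+A^j(z+\xi_v)\quad(v\in Z^j,\ z\in Z).$$
Every sum $\sum_{i\ge0} A^i(z_i+\xi_i)$ with $z_i\in Z$, $|\xi_i|\le1$ has norm at most $3$. So if $v,w\in Z^D$ first differ in the letter number $j+1$, then
\begin{equation}\label{cantor}
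|x_v'-x_w'|\ge3\beta^{-j-1},\qquad|x_v''-x_w''|\le6\beta^{-\alpha(j+1)}.
\end{equation}

Fix a Lipschitz probability density $\psi$ supported in the unit ball. Let $X=\sum_{i\ge0}A^i(z_i+\xi_i)$, where all the variables are independent, the $z_i$ are uniform on $Z$, and the $\xi_i$ have density $\psi$. Then $X$ has a Lipschitz density. Let $\varphi_j$ be the density of $A^jX$, and put
$$f_j(u)=\beta^{-sj}\sum_{v\in Z^j}\varphi_j(u-x_v).$$
These functions vanish for $|u|>3$.

Finally we give each flat $V$ a weight that depends only on its direction. In cases I and II let $w(V)=1$. In case III let
$$w(V)=(\sigma(V)+\tau_D)^{2\gamma},\qquad\tau_j=\beta^{-(\alpha-1)j},$$
where $\sigma(V)$ is the maximum of $|u''|$ over unit vectors $u$ parallel to $V$.

\begin{Lem}\label{L:mart}
The shifts can be chosen so that for $0\le j\le D$ the numbers $Y_j=\sup_Vw(V)\int_Vf_j$ satisfy $Y_j\le C(j+1)^4$ in case I, and $Y_j\le C$ in cases II and III.
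\end{Lem}
\pf First we show that for $j\le D$ and every flat $V$
\begin{equation}\label{one}
w(V)\,\beta^{-sj}\int_V\varphi_j\le C\kappa^j,
\end{equation}
where $\kappa=1$ in case I and $\kappa<1$ otherwise. We have $\varphi_j\le C/\det A^j$, and $\varphi_j$ is supported in the box $A^j[-3,3]^d$. By the Cauchy-Binet formula, $V$ is a graph with bounded Jacobian over some coordinate subspace. Each of the remaining $m$ sides of the box is at least $\beta^{-\alpha j}$, so $\int_V\varphi_j\le C\beta^{\alpha mj}$. In cases I and II this gives (\ref{one}) with $\kappa=\beta^{\alpha m-s}$.

In case III we have $\dim V=q$ and $d-q=m$. The intersection of $V$ with the box has diameter at most $C\beta^{-j}$, and it lies in a slab of $V$ of width $C\beta^{-\alpha j}/\sigma(V)$. Since $\beta^{(\alpha m-s)j}=\tau_j^{-\gamma}$ and $\tau_j\ge\tau_D$, it follows that
$$\beta^{-sj}\int_V\varphi_j\le C\tau_j^{-\gamma}\min\Big(1,\frac{\tau_j}{\sigma(V)}\Big)\le C\tau_j^{-\gamma}\Big(\frac{2\tau_j}{\sigma(V)+\tau_D}\Big)^{2\gamma}.$$
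This is (\ref{one}) with $\kappa=\beta^{-(\alpha-1)\gamma}$.

Suppose that the shifts of all words shorter than $j$ have been chosen. Pick $\xi_v$, $v\in Z^j$, independently with density $\psi$. For a fixed flat $V$, the quantity $W=w(V)\int_Vf_{j+1}$ is a sum of independent terms, one for each $v\in Z^j$. By (\ref{one}) they take values in $[0,H]$, where $H=C\kappa^j$. Since $A^jX$ has the same law as $A^j(z+\xi)+A^{j+1}X$ with independent $z,\xi,X$, we have $\mathbb EW=w(V)\int_Vf_j\le Y_j$. For $0<\lambda\le1$ and $0\le x\le1$ one has $e^{\lambda x}\le1+(\lambda+\lambda^2)x$. Hence $\mathbb Ee^{\lambda W/H}\le e^{(\lambda+\lambda^2)Y_j/H}$, and
\begin{equation}\label{tail}
\mathbb P\big(W>(1+\lambda)Y_j+Ht/\lambda\big)\le e^{-t}.
\end{equation}

Only flats that meet the ball $|u|\le3$ matter. Write such a flat as $p+O\R^{k-1}$, where $|p|\le3$ and $O$ is a linear isometry. Whatever the shifts are, $f_{j+1}$ and its Lipschitz constant are bounded by $C^{j+1}$. The weight is bounded and H\"older in $O$, uniformly in $D$. A net in the parameters $(p,O)$ therefore gives a family of at most $e^{C(j+1)}$ flats, independent of the shifts, on which the supremum $Y_{j+1}$ is attained up to an error $2^{-j}$. Apply (\ref{tail}) to these flats with $\lambda=(j+1)^{-2}$ and $t$ a large multiple of $j+1$. With positive probability
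$$Y_{j+1}\le\big(1+(j+1)^{-2}\big)Y_j+C\kappa^j(j+1)^3+2^{-j}.$$
Fix such shifts and continue. Since $Y_0\le C$, the lemma follows. \qed

\medskip
Fix the shifts given by the lemma. In cases II and III put
$$\eta=\beta^{-D-D(s-m)/(d-q)},\qquad\eta_j=\max(\beta^{-\alpha j},\eta).$$
By (\ref{param}), $\beta^{-\alpha D}\le\eta\le\beta^{-D}$. Let
$$P_j=\{|u'|\le\beta^{-j},\ |u''|\le\eta_j\},\qquad E=\bigcup_{v\in Z^D}(x_v+P_D).$$
In case I all conditions on $u''$ are omitted. The set $E$ lies in the ball $|u|\le5$. By (\ref{cantor}) the union is disjoint, and
\begin{equation}\label{E}
|E|\ge c\beta^{(m-d)D},\qquad|e''-\tilde e''|\le C(|e-\tilde e|^\alpha+\eta)\quad(e,\tilde e\in E).
\end{equation}
Let $\Theta(u)=(u,1)/\sqrt{1+|u|^2}\in S^{n-1}$, and define an origin-symmetric convex body by
$$K=\mathrm{conv}\big(\Theta(E)\cup-\Theta(E)\big)\cap B(R).$$
On $\Theta(E)$ we have $\rho_K=R$. So (\ref{polar}) and (\ref{E}) give
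\begin{equation}\label{big}
\vol_n(K)\ge c|E|e^{dR}\ge c\,e^{mR}.
\end{equation}
For $F\in G(n,k)$ the set $V_F=\{u:(u,1)\in F\}$ is a flat or is empty. Put $w(\emptyset)=1$.

\begin{Lem}\label{L:sec}
For every $F\in G(n,k)$ we have $\vol_k(K\cap F)\le CR^5$ in case I, and $\vol_k(K\cap F)\le C/w(V_F)$ in cases II and III.
\end{Lem}
\pf Let $j_0$ be a large constant. We claim that if $j_0\le j\le D$ and $\cosh\rho_K(\theta)\ge\beta^j$, then
\begin{equation}\label{loc}
\theta=\pm\Theta(u)\quad\mbox{for some}\quad u\in E_j:=\bigcup_{v\in Z^j}(x_v+CP_j).
\end{equation}
Put $\delta=\beta^{-j}$ and $r=\tanh\rho_K(\theta)$, so that $1-r\le\delta^2$. Write $r\theta$ as a convex combination $\sum\lambda_ip_i$, where $p_i=\pm\Theta(e_i)$ and $e_i\in E$. Then
$$\sum\lambda_i|p_i-\theta|^2=2-2r\le2\delta^2.$$
So one of the points, say $p_1$, is within $2\delta$ of $\theta$. Replacing $\theta$ by $-\theta$ if necessary, assume that $p_1=\Theta(e_1)$. The last coordinate exceeds $1/6$ on $\Theta(E)$, so $\theta=\Theta(u)$ with $|u|\le7$.

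For every $i$ we have $|e_i-u|\le C|p_i-\theta|$. If $p_i=\Theta(e_i)$, this holds because $\Theta$ is bi-Lipschitz on bounded sets. Otherwise it holds because $|p_i-\theta|\ge1/6$. Thus $|u-e_1|\le C\delta$ and $\sum\lambda_i|e_i-e_1|^2\le C\delta^2$. Apply the linear map $(x',x'',x_n)\mapsto x''-x_ne_1''$ to the identity $r\theta=\sum\lambda_ip_i$. Using (\ref{E}) and Jensen's inequality (note that $\alpha\le2$), we get
$$|u''-e_1''|\le C\sum\lambda_i|e_i''-e_1''|\le C(\delta^\alpha+\eta)\le C\eta_j.$$
Since $e_1\in x_v+4P_j$ for some $v\in Z^j$, this proves (\ref{loc}).

The map $\Theta$ is $1$-Lipschitz and $\cosh\rho_K<\beta^{D+1}$. So (\ref{polar}) and (\ref{loc}) give
$$\vol_k(K\cap F)\le C\int_{S^{n-1}\cap F}\cosh^{k-1}\rho_K\le C+C\sum_{j=j_0}^D\beta^{(k-1)j}|V_F\cap E_j|.$$
If $u\in x_v+CP_j$, then $u+(C+3)P_j$ contains the support of $\varphi_j(\cdot-x_v)$. Hence
$$\int_{(C+3)P_j}f_j(u+p)\,dp\ge\beta^{-sj}\qquad(u\in E_j).$$
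Integrate over $u\in V_F\cap E_j$. Parallel flats have the same weight, so $|V_F\cap E_j|\le C\beta^{sj}|P_j|Y_j/w(V_F)$. Therefore
$$\vol_k(K\cap F)\le C+\frac C{w(V_F)}\sum_{j\le D}\Gamma_jY_j,\qquad\Gamma_j=\beta^{(d-m+s)j}|P_j|.$$
In case I, $\Gamma_j$ is constant. In the other two cases
$$\Gamma_j\le C\beta^{-j((\alpha-1)(d-q)-(s-m))}+C\beta^{-(D-j)(s-m+d-q)},$$
so $\sum\Gamma_j\le C$ by (\ref{param}). It remains to use Lemma \ref{L:mart} and $w\le2$. \qed

\medskip
\noindent{\bf End of the proof of Theorem \ref{T:R}.} A ball whose central $k$-dimensional sections have volume $S\ge1$ has $n$-dimensional volume at most $CS^{(n-1)/(k-1)}$. In cases I and II let $L$ be such a ball, with $S=CR^5$ and $S=C$ respectively. It lies in $B(R)$ for large $R$, and (\ref{cond}) holds by Lemma \ref{L:sec}. Together with (\ref{big}) this gives the stated lower bounds.

In case III the bound of Lemma \ref{L:sec} is large when $F$ almost contains $\R^q\times\{0\}$, so we stretch $L$ along this subspace. Write $x=(x',x^\perp)\in\R^q\times\R^{m+1}$, and put $h=1-|x'|^2$ and $\nu=\frac{4m+3}{4m+4}$. For a number $r\in(\frac12,1)$ to be chosen, let
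$$L=\Big\{x\in B(R):\ |x^\perp|\le\min\Big(rh^{1/2},\ \frac{4h^\nu}{1-r^2}\Big)\Big\}.$$
This is an origin-symmetric convex body, since $h^{1/2}$ and $h^\nu$ are concave. For large $R$ it contains the ball $|x|\le r$. On $L$ we have $1-|x|^2\ge(1-r^2)h$, and $(m+1)\nu-\frac{n+1}2=-\frac34$. Hence, uniformly in $R$,
\begin{equation}\label{small}
\vol_n(L)\le C(n,r)\int_{|x'|<1}h^{-3/4}\,dx'<\infty.
\end{equation}

Let $V_F\ne\emptyset$, and define $\zeta$ by $\zeta^\nu=\sigma(V_F)+\tau_D$. Then $\zeta\ge e^{-R}$, and Lemma \ref{L:sec} gives $\vol_k(K\cap F)\le C\zeta^{-2\gamma\nu}$. Suppose first that $\zeta\le\zeta_0$, where $\zeta_0$ is small and depends only on $n$. Let $F_0=F\cap\{x_n=0\}$, which is the direction space of $V_F$, and let $e$ be a unit normal to $F_0$ in $F$. Consider the points
$$x=x_0+te,\qquad x_0\in F_0,\quad\zeta\le1-|x_0|^2\le2\zeta,\quad|t|\le\zeta^\nu.$$
Since $\nu>1/2$, they satisfy
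$$\zeta/2\le1-|x|^2\le2\zeta,\qquad h\ge\zeta/2,\qquad|x^\perp|\le2\zeta^\nu\le\min(h^{1/2}/2,\,4h^\nu).$$
Also $\zeta/2\ge\cosh^{-2}R$, so these points lie in $L$. They fill a set of Euclidean $k$-dimensional measure at least $c\zeta^{1+\nu}$, on which $g_k\ge c\zeta^{-2}$ because $k\ge3$. Thus $\vol_k(L\cap F)\ge c\zeta^{\nu-1}$, with $c$ independent of $r$. As $1-\nu>2\gamma\nu$, this exceeds $\vol_k(K\cap F)$ once $\zeta_0$ is small enough.

For all other $F$, the volume $\vol_k(K\cap F)$ is bounded by a constant depending only on $n$. Choose $r=r(n)$ so close to $1$ that the central sections of the ball $|x|\le r$ exceed this constant. Then (\ref{cond}) holds, and (\ref{big}) and (\ref{small}) give $\mathcal B_{n,k}(R)\ge c\,e^{mR}$. \qed

\end{document}
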